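\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Chain}{Chain}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\aH}{\alpha_{\mathrm{Higgs}}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\cE}{\mathcal{E}}
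\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Semistable chains without wall crossing]{Irreducibility and existence of semistable chains without wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Bradlow, Garc\'ia-Prada, Gothen and Heinloth on the irreducibility and non-emptiness of moduli of semistable chains on a curve, which implies that moduli spaces of $\U(p,q)$-Higgs bundles are connected. The stability parameter is never varied. The proof is valid in every characteristic, and for the parameter coming from Higgs bundles it shows that the stack itself is irreducible.
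\end{abstract}

\maketitle

\section{Introduction}

This article gives a direct proof that semistable chains of given ranks and degrees on a curve form an irreducible stack, which is non-empty exactly when an explicit list of inequalities holds (Theorems~\ref{thm:irreducible} and~\ref{thm:existence}). The stability parameter is assumed to be at least the value $\aH$ for which chains are systems of Hodge bundles.

In characteristic $0$ this is the main result of Bradlow, Garc\'ia-Prada, Gothen and Heinloth \cite[Theorems 3.2 and 4.1]{BGGH}, who at $\aH$ treat the coarse moduli space, and who deduce the connectedness of moduli of $\U(p,q)$-Higgs bundles. The inequalities were found in \cite{GPH}. Earlier irreducibility results concern triples \cite{BGG04}, many chains of length two \cite{AGPS}, and non-critical parameters larger than $\aH$ \cite{H}. The theorem is an input to Bozec's description of the semistable components of the global nilpotent cone \cite{Bozec}.

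The proof in \cite{BGGH} moves the parameter across walls until it reaches the boundary of the admissible region, where an induction applies. The crossings are controlled by \cite{H} and by an inequality \cite[Proposition 4.5]{AGPS} whose proof is analytic. Chains of constant rank and the parameter $\aH$ each need a further argument.

We instead compare semistable chains with \emph{good} chains, whose maps have maximal rank. Good chains are built from extensions of sheaves on the curve, so they form an irreducible stack. One dimension count shows that a general semistable chain is good, and a second shows that a general good chain is semistable if the inequalities hold. In both counts a certain vector bundle has to vanish. It does so for a classical reason: a non-zero bundle acquires cohomology after a suitable twist by a line bundle of degree $0$, because the theta divisor is ample. Apart from this we use only the foundational facts listed in Section~\ref{sec:setup}.

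Several of the ideas have precedents. Comparing semistable objects with a more flexible open stack is the method of prioritary sheaves of Hirschowitz--Laszlo \cite{HL} and Walter \cite{Walter}. Proving existence through the Harder--Narasimhan filtration of a general object follows Dr\'ezet--Le~Potier \cite{DL}. Stacks of chains are described by iterated extensions in \cite{GPHS}. That acyclic $\cHom$ complexes are tied to the inequalities of \cite{GPH} was discovered by Heinloth \cite{H}; Lemma~\ref{lem:numerical} is a version of his observation.

Section~\ref{sec:setup} fixes notation and collects the tools. Irreducibility is proved in Section~\ref{sec:irreducible} and existence in Section~\ref{sec:sufficient}. Section~\ref{sec:upq} recalls how the statement on $\U(p,q)$-Higgs bundles follows.

\section{Recollection on chains}\label{sec:setup}

\subsection{Definitions and notation}
Let $C$ be a smooth connected projective curve of genus $g\geq1$ over an algebraically closed field $\Bbbk$ of any characteristic, with canonical bundle $\Omega$ and Jacobian $J$. (Over other fields the results follow by passing to an algebraic closure.)

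A \emph{chain} $\cE$ consists of vector bundles $\cE_0,\dots,\cE_r$ and maps $\phi_i\colon\cE_i\to\cE_{i-1}$. We put $\cE_{-1}=\cE_{r+1}=0$ and write $\phi_{kj}\colon\cE_j\to\cE_k$ for the composite, $k\leq j$. The \emph{type} of $\cE$ is $e=(e_i)$, where $e_i=(n_i,d_i)=(\rk\cE_i,\deg\cE_i)$. We allow $n_i=0$, and then require $d_i=0$. Given $\alpha=(\alpha_0,\dots,\alpha_r)\in\mathbb R^{r+1}$, the slope of a non-zero chain is
\[
\mu_\alpha(\cE)=\mu_\alpha(e)=\frac{\sum_i(d_i+\alpha_in_i)}{\sum_in_i},
\]
and $\cE$ is \emph{semistable} if no subchain has larger slope. Semistable chains form an open substack $\Chain^{\sst}_e$ of the stack $\Chain_e$ of chains of type $e$. As for bundles, there are Harder--Narasimhan and Jordan--H\"older filtrations, and a semistable chain has no non-zero map to a semistable chain of smaller slope (see \cite{AGPS,GPHS}).

Write $\alpha\geq\aH$ if $\alpha_i-\alpha_{i-1}\geq2g-2$ for $i=1,\dots,r$, and $\alpha>\aH$ if all these inequalities are strict. We fix $\alpha$ once and for all, and assume
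\begin{equation}\label{hyp}\tag{H}
\alpha>\aH,\qquad\text{or}\qquad\alpha\geq\aH\ \text{ and }\ g\geq2.
\end{equation}

\subsection{The numerical conditions}
For a type $e\neq0$ define linear forms
\[
\delta_i(n,d)=d+(\alpha_i-\mu_\alpha(e))\,n .
\]
Thus $\sum_i\delta_i(e_i)=0$, and a chain of type $e$ is semistable if and only if $\sum_i\delta_i(f_i)\leq0$ for the type $f$ of every subchain. With denominators cleared, the conditions of \cite{GPH,BGGH} are the following, all indices lying in $[0,r]$:
\begin{align}
d_i&\leq d_{i-1}&&\text{if }n_i=n_{i-1},\label{C0}\tag{C0}\\
\textstyle\sum_{i\leq k}\delta_i(e_i)&\leq0&&\text{for all }k,\label{C1}\tag{C1}\\
\textstyle\sum_{k\leq i<j}\delta_i(e_i-e_j)&\geq0&&\text{if }k<j,\ n_j<\min\{n_k,\dots,n_{j-1}\},\label{C2}\tag{C2}\\
\textstyle\sum_{k<i\leq j}\delta_i(e_i-e_k)&\leq0&&\text{if }k<j,\ n_k<\min\{n_{k+1},\dots,n_j\}.\label{C3}\tag{C3}
\end{align}
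Since $e_{-1}=e_{r+1}=0$, condition \eqref{C1} allows us to use \eqref{C2} also for $j=r+1$ and \eqref{C3} also for $k=-1$.

\subsection{Deformations and extensions}
For chains $\cE,\cF$ consider the complex
\[
\cHom^\bullet(\cE,\cF)=\Big[\bigoplus_i\cHom(\cE_i,\cF_i)\xrightarrow{\ b\ }\bigoplus_i\cHom(\cE_i,\cF_{i-1})\Big]
\]
in degrees $0$ and $1$, where $b(u)_i=\phi_iu_i-u_{i-1}\phi_i$. Its hypercohomology is $\Ext^*(\cE,\cF)$, and its Euler characteristic $\chi(e,f)$ is biadditive in the types. As $C$ is a curve,
\begin{equation}\label{eq:edge}
\Ext^1(\cE,\cF)\twoheadrightarrow H^0(\coker b),\qquad\Ext^2(\cE,\cF)=H^1(\coker b).
\end{equation}
We use the following standard facts, for which see \cite{AGPS} and \cite[Sections 3 and 4]{GPHS}.
\begin{enumerate}
\item[(a)] The infinitesimal automorphisms and first order deformations of $\cE$ are $\Ext^0(\cE,\cE)$ and $\Ext^1(\cE,\cE)$.
\item[(b)] Every component of $\Chain_e$ has dimension at least $-\chi(e,e)$. Indeed, locally on the smooth stack $\prod_i\Bun_{e_i}$, the complex $\bigoplus_iR\Hom(\cE_i,\cE_{i-1})$ is given by a map of vector bundles $W^0\to W^1$, and $\Chain_e$ is cut out in $W^0$ by $\rk W^1$ equations.
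\item[(c)] For a family of pairs of chains with $\Ext^2(\cE,\cF)=0$, the extensions of $\cE$ by $\cF$ form a vector bundle stack over the base. In particular it is smooth over the base, with irreducible fibres of dimension $-\chi(e,f)$. Extensions of coherent sheaves on $C$ always form a vector bundle stack.
\end{enumerate}
We also use that the stack $\Coh_{(n,d)}$ of coherent sheaves of rank $n$ and degree $d$ is irreducible whenever it is non-empty (see \cite{Hoffmann}).

\subsection{Chains of vector spaces}\label{sec:linear}
The fibre $\cE|_x$ at $x\in C$ defines an orbit of $\prod_i\GL_{n_i}$ in $R=\bigoplus_i\Hom(\Bbbk^{n_i},\Bbbk^{n_{i-1}})$. Every chain of vector spaces is a direct sum of \emph{intervals} $[s,t]$, consisting of copies of $\Bbbk$ in the places $s\leq i\leq t$ joined by identity maps. Hence there are finitely many orbits, and they are classified by the ranks of the $\phi_{kj}$. The open orbit is the one where $\rk\phi_{kj}=\min\{n_k,\dots,n_j\}$ for all $k<j$. The stabilizer of $V\in R$ is open in the kernel of the differential $b$ of $\Hom^\bullet(V,V)$. So in any characteristic the tangent space to the orbit is $\im b$ and the normal space is $\coker b$.

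\subsection{Twisting by line bundles of degree zero}
The first lemma is classical; see Raynaud \cite{Raynaud}.

\begin{lemma}\label{lem:theta}
Let $\cN\neq0$ be a vector bundle on $C$. If $\chi(\cN)\geq0$, then the set of $\cL\in J$ with $H^0(\cN\otimes\cL)\neq0$ is non-empty, of dimension at least $g-1$. If $\chi(\cN)\leq0$, the same holds for $H^1$.
\end{lemma}

\begin{proof}
If $\chi(\cN)\neq0$ the set is $J$. If $\chi(\cN)=0$, both sets are the zero locus of the canonical section of the line bundle $\det R\Gamma(\cN\otimes\cL)^{-1}$ on $J$. Filtering $\cN$ with quotients of rank one shows that this line bundle is algebraically equivalent to $\cO(\rk(\cN)\Theta)$, so it is ample.
\end{proof}

The second lemma is the usual Serre duality argument \cite{AGPS,GPHS}, together with a look at the case of equality.

\begin{lemma}\label{lem:ext2}
Let $\cE,\cF$ be semistable chains.
\begin{enumerate}
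\item If $\mu_\alpha(\cF)>\mu_\alpha(\cE)$, then $\Ext^2(\cE,\cF)=0$.
\item The set of $\cL\in J$ with $\Ext^2(\cE,\cE\otimes\cL)\neq0$ is finite. It is empty if $\alpha>\aH$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:edge}, $\Ext^2(\cE,\cF)$ is dual to the space of collections $u_i\colon\cF_{i-1}\to\cE_i\otimes\Omega$ with $u_i\phi_i=\phi_{i+1}u_{i+1}$. Suppose $u\neq0$. The sheaves $\cI_{i-1}=\im u_i$ form a quotient chain $\cI$ of $\cF$, and the sheaves $\cI'_i=\im u_i\otimes\Omega^{-1}$ form a subchain $\cI'$ of $\cE$. Hence
\[
\mu_\alpha(\cF)\leq\mu_\alpha(\cI)\leq\mu_\alpha(\cI')\leq\mu_\alpha(\cE).
\]
The middle inequality holds because $\alpha\geq\aH$, and it is strict if $\alpha>\aH$. This proves everything but the finiteness.

If $\cF=\cE\otimes\cL$, all four slopes agree. So the Jordan--H\"older factors of $\cI'$ and of $\cI\otimes\cL^{-1}$ are among those of $\cE$, and the total determinants of these two chains lie in a finite set independent of $\cL$. They differ by $(\cL\otimes\Omega^{-1})^m$, where $m=\sum\rk\cI_i$ satisfies $1\leq m\leq\sum n_i$. This leaves finitely many $\cL$.
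\end{proof}

\section{Irreducibility of the stack of semistable chains}\label{sec:irreducible}

\begin{definition}
A chain is \emph{good} if for all $0\leq k<j\leq r$:
\begin{enumerate}
\item[(G1)] $\phi_{kj}$ has generic rank $\min\{n_k,\dots,n_j\}$;
\item[(G2)] $\phi_{kj}$ is surjective if $n_k<\min\{n_{k+1},\dots,n_j\}$.
\end{enumerate}
Good chains form an open substack $\Chain^{\good}_e\subset\Chain_e$, independent of $\alpha$.
\end{definition}

For example, a triple $\cE_1\to\cE_0$ is good if its map is injective in case $n_1\leq n_0$, and surjective in case $n_1>n_0$.

\begin{theorem}\label{thm:irreducible}
Assume \eqref{hyp}. If $\Chain_e^{\sst}$ is non-empty, then it is irreducible of dimension $-\chi(e,e)$, and its general member is good.
\end{theorem}

We begin with the corresponding statement for good chains.

\begin{lemma}\label{lem:good}
The stack $\Chain^{\good}_e$ is irreducible or empty. It is non-empty if
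\begin{equation}\label{eq:star}
d_j\leq d_k\quad\text{whenever }k<j\text{ and }n_k=n_j=\min\{n_k,\dots,n_j\}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $r$. The cases $r=0$ and $e=0$ are clear. Let $i$ be the smallest index with $n_i$ maximal, so that $n_{i+1}\leq n_i$ and $n_{i-1}<n_i$. Omitting $\cE_i$ gives a shorter chain $\cE'$, of type $e'$, with the map $\psi=\phi_i\phi_{i+1}\colon\cE_{i+1}\to\cE_{i-1}$. By the maximality of $n_i$, the chain $\cE$ is good if and only if $\cE'$ is good, $\phi_{i+1}$ is injective and $\phi_i$ is surjective. So for good $\cE'$ we have to describe the factorizations $\cE_{i+1}\hookrightarrow\cE_i\twoheadrightarrow\cE_{i-1}$ of $\psi$. Put $\cK=\ker\phi_i$ and $\cT=\coker\phi_{i+1}$.

If $n_{i+1}>n_{i-1}$, then $\psi$ is surjective, and a factorization amounts to an extension
\[
0\to\ker\psi\to\cK\to\cT\to0,\qquad\cT\in\Coh_{e_i-e_{i+1}},
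\]
from which $\cE_i$ is recovered as the pushout of $\cE_{i+1}$ and $\cK$ along $\ker\psi$. If $n_{i+1}\leq n_{i-1}$, then $\psi$ is injective, and a factorization amounts to an extension
\[
0\to\cK\to\cT\to\coker\psi\to0,\qquad\cK\in\Coh_{e_i-e_{i-1}},
\]
with $\cE_i=\cE_{i-1}\times_{\coker\psi}\cT$. In either case the extensions form a vector bundle stack over $\Chain^{\good}_{e'}\times\Coh$, which is irreducible or empty by induction. Its open substack where $\cE_i$ is locally free maps onto $\Chain_e^{\good}$. This proves the first claim.

Condition \eqref{eq:star} passes to $e'$, so it remains to find one extension with $\cE_i$ locally free. If the sheaf chosen in $\Coh$ has positive rank, take it locally free and take the split extension. Otherwise $n_i=n_{i+1}>n_{i-1}$. Then $\ker\psi\neq0$ and $d_i\geq d_{i+1}$, and we take for $\cK$ a vector bundle containing $\ker\psi$ with quotient of length $d_i-d_{i+1}$.
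\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Put $D=-\chi(e,e)$ and let $Y$ be an irreducible component of $\Chain_e^{\sst}$, so that $\dim Y\geq D$ by (b). By Lemma~\ref{lem:good} it suffices to show that $Y$ contains a good chain and has dimension $D$.

For a chain $\cE$ let $\cN$ be the cokernel of $b$ in $\cHom^\bullet(\cE,\cE)$. Thus $\cN|_x$ is the normal space to the orbit of $\cE|_x$. For a finite set $S\subset C$ let $Z_S\subset\Chain_e$ be the locally closed substack of chains whose fibre at each $x\in S$ lies in the orbit of $\cE|_x$. First order deformations of $\cE$ inside $Z_S$ map to zero under
\[
\Ext^1(\cE,\cE)\twoheadrightarrow H^0(\cN)\xrightarrow{\ \mathrm{ev}_S\ }\bigoplus_{x\in S}\cN|_x .
\]
By \eqref{eq:edge} we have $\dim\Ext^1(\cE,\cE)-\dim\Ext^0(\cE,\cE)=D+h^1(\cN)$. Therefore
\begin{equation}\label{eq:estimate}
\dim_{\cE}Z_S\leq D+h^1(\cN)-\rk(\mathrm{ev}_S).
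\end{equation}

\emph{Condition} (G1). Choose $\cE\in Y$ such that the generic ranks of all $\phi_{kj}$ take their maximal values on $Y$, and let $\overline\cN$ be $\cN$ modulo torsion. Let $S$ consist of points where all $\phi_{kj}$ have their generic rank, and take it so large that no non-zero section of $\overline\cN$ vanishes on $S$. Then $\rk(\mathrm{ev}_S)\geq h^0(\overline\cN)$. By semicontinuity of ranks, $Z_S$ contains all points of $Y$ near $\cE$, so $\dim_\cE Z_S\geq D$. Since $h^1(\cN)=h^1(\overline\cN)$, estimate \eqref{eq:estimate} gives $\chi(\overline\cN)\leq0$.

On the other hand $H^1(\overline\cN\otimes\cL)=\Ext^2(\cE,\cE\otimes\cL)$. By Lemma~\ref{lem:ext2} and \eqref{hyp}, the set of $\cL$ for which this group is non-zero is either empty, or finite with $g\geq2$. Lemma~\ref{lem:theta} forces $\overline\cN=0$. So $\cE|_x$ lies in the open orbit for general $x$, which is (G1).

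\emph{Condition} (G2). Let $Y^\circ\subset Y$ be the dense open subset where (G1) holds. For $\cE\in Y^\circ$ the sheaf $\cN$ is torsion, so $h^1(\cN)=0$ and $\mathrm{ev}_S$ is surjective. With $S=\emptyset$, estimate \eqref{eq:estimate} gives $\dim Y=D$. With $S=\{x\}$, it shows that the chains in $Y^\circ$ whose fibre at $x$ lies in a given orbit of codimension $c$ form a locus of dimension at most $D-c$.

If $n_k<\min\{n_{k+1},\dots,n_j\}$, the locus in $R$ where $\phi_{kj}$ is not surjective has codimension at least $2$. To see this, stratify it by the first $l>k$ such that $\phi_{kl}$ is not surjective. For fixed surjective $\phi_{k,l-1}$ the linear map $\phi_l\mapsto\phi_{kl}$ is onto $\Hom(\Bbbk^{n_l},\Bbbk^{n_k})$, where the non-surjective maps have codimension at least $n_l-n_k+1\geq2$.

Hence the chains in $Y^\circ$ violating (G2) at a given point $x$ form a locus of dimension at most $D-2$. As $x$ runs through $C$ these loci sweep out dimension at most $D-1$, so the general member of $Y$ is good.
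\end{proof}

\begin{remark}
The theorem fails for $g=1$ and $\alpha=\aH$. In that case all triples of line bundles of degree $0$ are semistable, and the loci $\phi_1=0$ and $\phi_1\neq0$ in the stack both have dimension $0$.
\end{remark}

\section{Sufficiency of the conditions}\label{sec:sufficient}

\begin{theorem}\label{thm:existence}
Assume \eqref{hyp}. Then $\Chain_e^{\sst}$ is non-empty if and only if $e$ satisfies \eqref{C0}--\eqref{C3}.
\end{theorem}

We will see that if a general good chain $\cE$ were unstable, its maximal destabilizing subchain $\cF$ would make the complex $\cHom^\bullet(\cF,\cE/\cF)$ \emph{acyclic}, meaning that $b$ is an isomorphism. The next two lemmas show that the conditions prevent such a subchain from destabilizing.

\begin{lemma}\label{lem:linear}
Let $V,W$ be chains of vector spaces with $\Hom^\bullet(V,W)$ acyclic, and let $j\geq k+2$.
\begin{enumerate}
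\item If $V_i\neq0$ exactly for $k<i<j$, then $W_{j-1}\to W_k$ is an isomorphism.
\item If $W_i\neq0$ exactly for $k<i<j$, then $V_j\to V_{k+1}$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $W$ is an interval $[s,t]$. After cancelling identity maps, the complex becomes the transpose of $V_{t+1}\to V_s$, up to sign. So $s$ lies strictly between $k$ and $j$ if and only if $t+1$ does. It follows that $[s,t]$ contains both or neither of $k$ and $j-1$.

(2) Similarly, for $V=[s,t]$ the complex becomes $W_t\to W_{s-1}$, so $[s,t]$ contains both or neither of $k+1$ and $j$.
\end{proof}

\begin{lemma}\label{lem:numerical}
Suppose that $e$ satisfies \eqref{C1}--\eqref{C3}. Let $\cF,\cQ$ be chains of types $f,q$ with $f+q=e$, such that $\cHom^\bullet(\cF,\cQ)$ is acyclic. Then $\sum_i\delta_i(f_i)\leq0$.
\end{lemma}

\begin{proof}
For $-1\leq k<j\leq r+1$ we claim that
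\begin{align*}
A(k,j)&:=\textstyle\sum_{k<i<j}\delta_i(f_i-f_k)\leq0&&\text{if $\cF_j\to\cF_k$ is an isomorphism,}\\
B(k,j)&:=\textstyle\sum_{k<i<j}\delta_i(q_i-q_k)\geq0&&\text{if $\cQ_j\to\cQ_k$ is an isomorphism.}
\end{align*}
The lemma is the inequality $A(-1,r+1)\leq0$. We prove both claims together by induction on $j-k$. For $j-k=1$ the sums are empty.

Suppose $\cF_j\to\cF_k$ is an isomorphism. The bundles $\cF'_i=\ker(\cF_i\to\cF_k)$ for $k<i<j$, extended by zero, form a direct summand $\cF'$ of the chain $\cF$. If one of these kernels $\cF'_i$ vanishes, then $\cF_j\to\cF_i\to\cF_k$ are isomorphisms and $A(k,j)=A(k,i)+A(i,j)\leq0$. Otherwise Lemma~\ref{lem:linear}(1), applied to all fibres of $\cF'$ and $\cQ$, shows that $\cQ_{j-1}\to\cQ_k$ is an isomorphism. Then $\rk\cF_i>\rk\cF_k$ and $\rk\cQ_i\geq\rk\cQ_k$ for $k<i<j$, so \eqref{C3} applies to $(k,j-1)$ and gives
\[
A(k,j)+B(k,j-1)=\sum_{k<i<j}\delta_i(e_i-e_k)\leq0 .
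\]
By induction $B(k,j-1)\geq0$, so $A(k,j)\leq0$.

Suppose $\cQ_j\to\cQ_k$ is an isomorphism, and form the summand $\cQ'$ in the same way. If $\cQ'_i=0$ for some $k<i<j$, then $B(k,j)=B(k,i)+B(i,j)\geq0$. Otherwise $\cF_j\to\cF_{k+1}$ is an isomorphism by Lemma~\ref{lem:linear}(2). Then $n_i>n_j$ for $k<i<j$, and \eqref{C2} for $(k+1,j)$ gives
\[
A(k+1,j)+B(k,j)=\sum_{k<i<j}\delta_i(e_i-e_j)\geq0 .
\]
By induction $A(k+1,j)\leq0$, so $B(k,j)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Necessity is due to \cite{GPH}, but it can now be read off from a good semistable chain $\cE$, which exists by Theorem~\ref{thm:irreducible}. In \eqref{C0} the map $\phi_i$ is injective. For \eqref{C1} use the subchain $(\cE_i)_{i\leq k}$. In \eqref{C2} the maps $\phi_{ij}$ with $k\leq i<j$ are injective, and we use the subchain obtained by replacing these $\cE_i$ by $\im\phi_{ij}$. In \eqref{C3} the maps $\phi_{ki}$ with $k<i\leq j$ are surjective, and we use the subchain formed by their kernels.

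Conversely, assume \eqref{C0}--\eqref{C3}. We first check \eqref{eq:star}. By subdividing $[k,j]$ we may assume that $n_i>n_k=n_j$ for $k<i<j$. If $j=k+1$ the claim is \eqref{C0}. Otherwise we subtract \eqref{C3} for $(k,j-1)$ from \eqref{C2} for $(k+1,j)$ and get $(j-k-1)(d_k-d_j)\geq0$. So $\Chain_e^{\good}$ is non-empty and irreducible. Suppose that it contains no semistable chain.

\emph{Step 1 (Dimension count).} A family of finite type has only finitely many Harder--Narasimhan types, since the degrees of subsheaves are bounded above. So one type $(e^1,\dots,e^m)$, with $m\geq2$ and decreasing slopes, occurs on a dense subset of $\Chain_e^{\good}$. Let $\Sigma$ be the stack of good chains equipped with a filtration whose subquotients $\cE^1,\dots,\cE^m$ are semistable of these types. The map $\Sigma\to\Chain_e^{\good}$ is representable and dominant, so $\dim\Sigma\geq-\chi(e,e)$ by (b). By Lemma~\ref{lem:ext2}(1) and (c), the map
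\[
\mathrm{gr}\colon\Sigma\to\prod_s\Chain^{\sst}_{e^s}
\]
is smooth of relative dimension $-\sum_{s<t}\chi(e^t,e^s)$. Its target has dimension $-\sum_s\chi(e^s,e^s)$ by Theorem~\ref{thm:irreducible}. Hence
\begin{equation}\label{eq:chi}
\sum_{s<t}\chi(e^s,e^t)\geq0 .
\end{equation}

\emph{Step 2 (An acyclic complex).} For any $\cE\in\Sigma$ let $[\bar b\colon\cP^0\to\cP^1]$ be the quotient of $\cHom^\bullet(\cE,\cE)$ by the subcomplex of maps preserving the filtration. It is an iterated extension of the complexes $\cHom^\bullet(\cE^s,\cE^t)$ with $s<t$. Since $\cE$ is good, $\coker b$ is torsion, and so is its quotient $\coker\bar b$. Thus \eqref{eq:chi} says
\[
\chi(\ker\bar b)\geq\operatorname{length}(\coker\bar b)\geq0 .
\]
For all $\cL\in J$ and $s<t$ we have $\Hom(\cE^s,\cE^t\otimes\cL)=0$ by semistability. Therefore $H^0(\ker\bar b\otimes\cL)=0$ for all $\cL\in J$. Lemma~\ref{lem:theta} gives $\ker\bar b=0$, and then $\coker\bar b=0$. So $\bar b$ is an isomorphism for every $\cE\in\Sigma$.

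\emph{Step 3 (The maximal destabilizing subchain).} Fix $\cE\in\Sigma$ and put $\cF=\cE^1$ and $\cQ=\cE/\cF$. The complex $\cHom^\bullet(\cF,\cQ)$ is a quotient of $\cP^\bullet$, so its differential is surjective. Let $\rho$ be the difference of the ranks of its terms in degrees $0$ and $1$.

The line bundle $\det\cP^0\otimes(\det\cP^1)^{-1}$ on $C$ depends only on $\mathrm{gr}(\cE)$, and replacing $\cE^1$ by $\cE^1\otimes\cL$ multiplies it by $\cL^{-\rho}$. By Step 2 it is trivial for every point in the image of $\mathrm{gr}$. This image is open, so it contains $(\cE^1\otimes\cL,\cE^2,\dots,\cE^m)$ for all $\cL$ in a neighbourhood of $\cO$ in $J$. Thus $\cL^\rho\cong\cO$ for infinitely many $\cL$, which forces $\rho=0$.

Hence $\cHom^\bullet(\cF,\cQ)$ is acyclic, and Lemma~\ref{lem:numerical} gives $\mu_\alpha(\cF)\leq\mu_\alpha(\cE)$. This is a contradiction.
\end{proof}

Theorems~\ref{thm:irreducible} and~\ref{thm:existence} together give \cite[Theorems 3.2 and 4.1]{BGGH} in the following form.

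\begin{corollary}\label{cor:main}
Let $g\geq1$ and $\alpha>\aH$, or let $g\geq2$ and $\alpha\geq\aH$. The stack of $\alpha$-semistable chains of type $e$ is irreducible and non-empty if and only if \eqref{C0}--\eqref{C3} hold, and it is empty otherwise. The same is true of the coarse moduli space, onto which the stack maps. \qed
\end{corollary}

\section{Connectedness for $\U(p,q)$-Higgs bundles}\label{sec:upq}

Here we follow \cite[Section 5]{BGGH}. Let $\Bbbk=\mathbb C$ and $g\geq2$. A $\U(p,q)$-Higgs bundle consists of vector bundles $\cV,\cW$ of ranks $p,q$ and maps $\beta\colon\cW\to\cV\otimes\Omega$ and $\gamma\colon\cV\to\cW\otimes\Omega$. Let $\cM^{a,b}_{\U(p,q)}$ be the moduli space of semistable ones with $\deg\cV=a$ and $\deg\cW=b$.

We use the following results of \cite[Sections 4 and 5, in particular Theorem 4.6]{BGG03}. Hitchin's function $\lVert\beta\rVert^2+\lVert\gamma\rVert^2$ on $\cM^{a,b}_{\U(p,q)}$ is proper. If $a/p\geq b/q$, its local minima are the points with $\beta=0$. They form the coarse moduli space of $\aH$-semistable triples $\cV\to\cW\otimes\Omega$, of type $e_1=(p,a)$, $e_0=(q,b+q(2g-2))$.

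\begin{theorem}[{\cite[Theorem 5.1]{BGGH}}]
Every non-empty moduli space $\cM^{a,b}_{\U(p,q)}$ is connected.
\end{theorem}

\begin{proof}
Exchanging $\cV$ and $\cW$ if necessary, assume $a/p\geq b/q$. Being proper and non-negative, Hitchin's function attains a minimum on each connected component. So each component meets the space of local minima, which is connected by Corollary~\ref{cor:main}.
\end{proof}

\begin{remark}
This application needs only Theorem~\ref{thm:irreducible} for triples, and nothing from Section~\ref{sec:sufficient}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGPS}
L. \'Alvarez-C\'onsul, O. Garc\'ia-Prada and A. Schmitt,
\emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces},
Int. Math. Res. Pap. (2006), Art. ID 73597.

\bibitem{Bozec}
T. Bozec,
\emph{Irreducible components of the global nilpotent cone}, with an appendix by A. Mellit,
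arXiv:1712.07362.

\bibitem{BGG03}
S. Bradlow, O. Garc\'ia-Prada and P. Gothen,
\emph{Surface group representations and $\U(p,q)$-Higgs bundles},
J. Differential Geom. \textbf{64} (2003), 111--170.

\bibitem{BGG04}
S. Bradlow, O. Garc\'ia-Prada and P. Gothen,
\emph{Moduli spaces of holomorphic triples over compact Riemann surfaces},
Math. Ann. \textbf{328} (2004), 299--351.

\bibitem{BGGH}
S. Bradlow, O. Garc\'ia-Prada, P. Gothen and J. Heinloth,
\emph{Irreducibility of moduli of semistable chains and applications to $\U(p,q)$-Higgs bundles},
arXiv:1703.06168.

\bibitem{DL}
J.-M. Dr\'ezet and J. Le Potier,
\emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

\bibitem{GPH}
O. Garc\'ia-Prada and J. Heinloth,
\emph{The $y$-genus of the moduli space of $\mathsf{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)},
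Duke Math. J. \textbf{162} (2013), 2731--2749.

\bibitem{GPHS}
O. Garc\'ia-Prada, J. Heinloth and A. Schmitt,
\emph{On the motives of moduli of chains and Higgs bundles},
J. Eur. Math. Soc. \textbf{16} (2014), 2617--2668.

\bibitem{H}
J. Heinloth,
\emph{The intersection form on moduli spaces of twisted $\mathsf{PGL}_n$-Higgs bundles vanishes},
Math. Ann. \textbf{365} (2016), 1499--1526.

\bibitem{HL}
A. Hirschowitz and Y. Laszlo,
\emph{Fibr\'es g\'en\'eriques sur le plan projectif},
Math. Ann. \textbf{297} (1993), 85--102.

\bibitem{Hoffmann}
N. Hoffmann,
\emph{Moduli stacks of vector bundles on curves and the King--Schofield rationality proof},
in: Cohomological and geometric approaches to rationality problems, Progr. Math. \textbf{282}, Birkh\"auser, 2010, 133--148.

\bibitem{Raynaud}
M. Raynaud,
\emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France \textbf{110} (1982), 103--125.

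\bibitem{Walter}
C. Walter,
\emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces},
arXiv:alg-geom/9311005.

\end{thebibliography}

\end{document}
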